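\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\risk}{\mathcal{E}}
\newcommand{\rdet}{\mathcal{E}_{\mathrm{det}}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Ridge(less) Regression under Arbitrary Covariance:\\
a Sharp Criterion for the Deterministic Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
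We determine when the prediction error of ridge regression is given by its
random matrix formula. The answer depends on one number,
$\Delta=n-\tr\Sigma^2(\Sigma+\kappa I)^{-2}$, where $n$ is the sample size,
$\Sigma$ the covariance and $\kappa$ the effective regularisation. We prove that
the formula has relative error $O(\Delta^{-1/2})$ for every dimension,
covariance, regression parameter, noise level and penalty $\lambda\ge0$. The
bound has no logarithmic factor, and its constant does not depend on any of these
quantities. Independent coordinates with four moments suffice, and dependent
coordinates are allowed. The rate improves to $1/\Delta$ when the error is spread
over many directions. For Gaussian covariates we prove a matching lower bound for
each covariance whose top eigenvalue exceeds a fixed multiple of $\kappa$. As a
result, the formula is asymptotically exact for all parameters if and only if
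$\Delta\to\infty$.
\end{abstract}

\section{Introduction}

Much of what is known about overparameterised least squares comes from an
explicit formula for the risk of ridge regression. Richards, Mourtada and Rosasco
\cite{RMR} proved it for a parameter drawn under a general source condition, and
used it to show that interpolation can be the best ridge estimator on noisy data.
Their theorem is a limit statement. It assumes Gaussian covariates, a dimension
proportional to the sample size, a spectrum bounded above and below, and a fixed
penalty $\lambda>0$.

The formula makes sense without these assumptions, and later work has proved it
in much greater generality \cite{HMRT,CM,MS,Cheng}. The available error bounds
still involve regularity parameters of the spectrum, or lower bounds on the
penalty. They deteriorate near the interpolation threshold and under fast
eigenvalue decay, and they do not say whether the formula really fails there.

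We show that the accuracy of the formula is governed by its own denominator
$\Delta$, and that no other condition on the spectrum or the penalty is needed.
Our contributions are as follows.
\begin{itemize}[leftmargin=*]
\item \textbf{A multiplicative bound without spectral assumptions.} The ratio of
the risk to its deterministic equivalent is $1+O(\Delta^{-1/2})$, with a constant
depending only on moments of the whitened covariates. The deviations are
sub-Gaussian under the Hanson--Wright inequality. A refined bound gives faster
rates for the variance and for dense parameters. (Theorem~\ref{thm:main})
\item \textbf{A matching converse.} For Gaussian covariates the risk can
fluctuate by a relative amount $\Delta^{-1/2}$ around any deterministic value,
whatever the shape of the spectrum. This gives a necessary and sufficient
condition for the formula to hold. (Theorem~\ref{thm:lower},
Corollary~\ref{cor:iff})
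\end{itemize}
Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:main} gives
the setting and the results, Section~\ref{sec:examples} applies them to specific
spectra, and Section~\ref{sec:conc} concludes. The proofs are in the appendices.

\subsection{Related Literature}\label{sec:related}

\paragraph{Proportional Asymptotics.}
The limiting risk was found in \cite{DW} for an isotropic prior, and in
\cite{RMR,WX} for structured priors. Hastie et al.\ \cite{HMRT} gave additive
finite-sample bounds for deterministic parameters, and Han and Xu \cite{HX}
described the distribution of the estimator. Stark and D\"ornemann \cite{SD}
recently obtained rates under four moments, for $d\asymp n$, bounded $\|\Sigma\|$
and a penalty bounded away from zero.

\paragraph{Dimension-Free Equivalents.}
The bounds of \cite{BLLT,TB} hold in any dimension, up to constant factors. The
works closest to ours identify the constant. Cheng and Montanari \cite{CM} proved
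multiplicative approximations for covariates with sub-Gaussian concentration,
with rates close to $n^{-1}$ for the variance and $n^{-1/2}$ for the bias in
regular cases. They assume $\|\Sigma^{-1/2}\beta^\star\|<\infty$. Their main bound
contains logarithms, powers of an effective rank parameter, and negative powers
of $\min(\lambda/\kappa,1-\lambda/\kappa)$, and $\lambda=0$ is treated separately.
Misiakiewicz and Saeed \cite{MS} removed the condition on $\beta^\star$ and
covered kernel features. For concentrated features and $\|\Sigma\|=1$, they
summarise their relative error as $\wt O((n\lambda)^{-6}n^{-1/2})$; in the
ridgeless case $n\lambda$ is replaced by the trace of a flat tail of the spectrum.
Cheng \cite{Cheng} extended the theory to analytic spectral filters under a
spectral stability assumption. For ridge regression with $\lambda\ge0$ and
concentrated covariates, Theorem~\ref{thm:main} removes these spectral conditions
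and factors, and it weakens the concentration assumption to four moments. We do
not know of an earlier converse for general covariance.

\paragraph{Proof Techniques.}
We reveal the samples one at a time while removing a multiple of $\Sigma$ from
the resolvent. This interpolation is due to Cheng and Montanari \cite{CM}; see
\cite{Cheng} for a deterministic version. Our variant solves the fixed-point
equation again after each sample. The path then ends exactly at the true risk,
and the predicted risk is nearly a martingale along it. For the last samples we
use the barrier argument of Batson, Spielman and Srivastava \cite{BSS}, in the
random form introduced by Srivastava and Vershynin \cite{SV}.

\section{Ridge Regression with General Covariance and Source}\label{sec:main}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the
Frobenius norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable.
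Scalars added to matrices stand for multiples of the identity.

\subsection{Problem Setting}

\paragraph{Linear Regression.}
Let $z_1,\dots,z_n$ be independent copies of a vector $z\in\R^d$ with
$\E zz^\top=I$. Let $\Sigma$ have eigenvalues $\tau_1\ge\tau_2\ge\dots>0$ and
eigenvectors $v_1,v_2,\dots$. We observe
\[
x_i=\Sigma^{1/2}z_i,\qquad y_i=\langle\beta^\star,x_i\rangle+\sigma\varepsilon_i ,
\]
and let $X$ and $Z$ be the matrices with rows $x_i^\top$ and $z_i^\top$. Given
$(X,\beta^\star)$, the noise vector $\varepsilon$ has mean zero and identity
covariance. The ridge estimator is
$\wh\beta_\lambda=X^\top(XX^\top+n\lambda)^{-1}y$ for $\lambda>0$, and
$\wh\beta_0=X^+y$.

\paragraph{Source Condition.}
The parameter $\beta^\star$ is independent of $X$, with an arbitrary second moment
$\Theta=\E\beta^\star\beta^{\star\top}$. This covers a deterministic parameter, as
well as the source condition $\Theta=r^2\Phi(\Sigma)/d$ of \cite{RMR}. As in that
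work, we study the excess risk conditional on the design,
\[
\risk=\E_{\varepsilon,\beta^\star}\|\Sigma^{1/2}(\wh\beta_\lambda-\beta^\star)\|^2 .
\]
Taking $\sigma=0$ gives the bias, and taking $\Theta=0$ gives the variance. We
allow $d=\infty$. In that case $\Sigma$ and $\Sigma^{1/2}\Theta\Sigma^{1/2}$ are
trace class, and the assumptions below are imposed on the finite truncations of
$z$ in the eigenbasis of $\Sigma$.

\paragraph{Covariates.}
Let $p\ge2$ and $L\ge1$. We say that $z$ satisfies $\mathrm H(p,L)$ if
\begin{align}
\|z^\top Bz-\tr B\|_p&\le L\|B\|_F&&\text{for all symmetric }B,\tag{H1}\label{H1}\\
\P\big(z^\top Bz\le\tfrac12\tr B\big)&\le L\big(\|B\|/\tr B\big)^{1+p/2}
&&\text{for all nonzero }B\succeq0.\tag{H2}\label{H2}
\end{align}
By Markov's inequality, \eqref{H2} follows from \eqref{H1} with exponent $p+2$,
for another $L$. Independent coordinates need fewer moments.

\begin{proposition}\label{prop:indep}
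If the coordinates of $z$ are independent and centred, and
$\sup_j\|z^{(j)}\|_{2p}\le L_0$, then $\mathrm H(p,L)$ holds with $L=L(p,L_0)$.
\end{proposition}

The works \cite{CM,Cheng} rely on the Hanson--Wright inequality
\begin{equation}\tag{HW}\label{HW}
\P(|z^\top Bz-\tr B|\ge x)\le
2\exp\Big(-\frac1L\min\Big\{\frac{x^2}{\|B\|_F^2},\frac{x}{\|B\|}\Big\}\Big),
\qquad x>0,\ B=B^\top .
\end{equation}
It holds for Gaussian vectors, and more generally for centred vectors with
independent sub-Gaussian coordinates or with convex concentration \cite{RV,Ada}.
It implies $\mathrm H(p,L')$ for every $p$, with $L'=L'(p,L)$.

\subsection{The Deterministic Equivalent}

For $\lambda>0$, the effective regularisation $\kappa>0$ is the unique solution of
\[
n=\frac{n\lambda}{\kappa}+\tr\Sigma(\Sigma+\kappa)^{-1}.
\]
For $\lambda=0$ it is the limit as $\lambda\downarrow0$, which is positive exactly
when $d>n$. Set
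\[
\df=\tr\Sigma^2(\Sigma+\kappa)^{-2},\qquad \Delta=n-\df,\qquad
S_0=\kappa^2\,\Sigma^{1/2}(\Sigma+\kappa)^{-1}\Theta(\Sigma+\kappa)^{-1}\Sigma^{1/2}.
\]
We have $\Delta>0$ except when $\lambda=0$ and $d=n$. The deterministic equivalent
of the risk is
\[
\rdet=\frac{n\tr S_0+\sigma^2\,\df}{\Delta}.
\]
This is the finite-sample form of the limit in \cite[Theorem 1]{RMR}. In the
notation used there, $1/\kappa$ corresponds to $v(-\lambda)$ and $n/\Delta$ to
$v'(-\lambda)/v(-\lambda)^2$. Throughout, we assume that $\Delta>0$ and $\rdet>0$,
so that the relative error is defined.

\subsection{Main Theorem: Relative Error under Arbitrary Covariance}

\begin{theorem}\label{thm:main}
Assume $\mathrm H(p,L)$. There is a constant $C=C(p,L)$ such that, for all
$n\ge1$, $d\le\infty$, $\Sigma$, $\Theta$, $\sigma\ge0$, $\lambda\ge0$ and
$t\in(0,1]$,
\begin{equation}\label{eq:basic}
\P\Big(\Big|\frac{\risk}{\rdet}-1\Big|>t\Big)\le\frac{C}{(t^2\Delta)^{p/2}} .
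\end{equation}
More precisely,
\begin{equation}\label{eq:refined}
\P\Big(\Big|\frac{\risk}{\rdet}-1\Big|>t\Big)\le
C\Big(\frac{\nu^2}{t^2\Delta}\Big)^{p/2}+\frac{C}{\Delta^{p/2}},
\qquad
\nu^2=\frac1\Delta+\frac1\df+\Big(\frac{n\|S_0\|_F}{\Delta\,\rdet}\Big)^2 .
\end{equation}
Under \eqref{HW}, the right-hand side of \eqref{eq:basic} can be replaced by
$Ce^{-ct^2\Delta}$, where $C$ and $c>0$ depend only on $L$.
\end{theorem}

The last term of $\nu^2$ is at most $\|S_0\|_F^2/(\tr S_0)^2$, the inverse of the
number of directions carrying the bias. It vanishes for the variance, whose
relative error is therefore of order $\sqrt{n/\df}\,/\Delta$. In the regime of
\cite{RMR} we have $\Delta\asymp\df\asymp n$ and $\nu^2=O(1/n)$. Hence
\eqref{eq:refined} gives the rate $1/n$ there, and \eqref{eq:basic} with $p>2$
recovers almost sure convergence by the Borel--Cantelli lemma.

Since no spectral assumption is made, the noise can be treated as one more
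covariate. This yields a statement about the realised test error, which does not
require a well-specified model.

\begin{corollary}\label{cor:test}
Let $(x_i,y_i)$ be i.i.d., with best linear predictor $\beta^\star$ and residual
$\sigma\varepsilon=y-\langle\beta^\star,x\rangle$, where $\sigma>0$ and
$\E\varepsilon^2=1$. Suppose that the joint vector $(z,\varepsilon)$ satisfies
$\mathrm H(p,L)$, and let $\Theta=\beta^\star\beta^{\star\top}$. Then
\eqref{eq:basic}, and its version under \eqref{HW}, hold with $\risk/\rdet$
replaced by
\[
\frac{\sigma^2+\|\Sigma^{1/2}(\wh\beta_\lambda-\beta^\star)\|^2}{\sigma^2+\rdet}.
\]
\end{corollary}

\subsection{Sharpness}

The next result applies to each covariance separately, and to any candidate value
$b$ of the risk.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $z$ be
standard Gaussian, $\lambda\ge0$ and $\tau_1>32\kappa>0$. Take $\beta^\star=v_1$
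and $\sigma=0$. Then for every $b>0$,
\[
\P\Big(\Big|\frac{\risk}{b}-1\Big|\ge\frac{c}{\sqrt{1+\Delta}}\Big)\ge c .
\]
\end{theorem}

If instead $\tau_1\le32\kappa$, then
$\df\le\frac{32}{33}\tr\Sigma(\Sigma+\kappa)^{-1}\le\frac{32}{33}n$, so that
$\Delta\ge n/33$. The two theorems therefore give the following criterion.

\begin{corollary}\label{cor:iff}
Consider Gaussian covariates and any sequence $(\Sigma_n,\lambda_n)$ with
$\kappa>0$, as $n\to\infty$. Then $\risk/\rdet\to1$ in probability for every
sequence $(\Theta_n,\sigma_n)$ if and only if $\Delta\to\infty$.
\end{corollary}

\begin{remark}[Rate for the variance]
Take Gaussian covariates, $\lambda=0$, $d\le n-4$ and $\sigma=1$. Then
$\Delta=n-d$ and $\risk=\tr(Z^\top Z)^{-1}$. The inverse Wishart moments \cite{vR}
give $\mathrm{Var}(\risk)/(\E\risk)^2=2(n-1)/(d\Delta(\Delta-3))$. This has the
same order as $\nu^2/\Delta=n/(d\Delta^2)$ in \eqref{eq:refined}.
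\end{remark}

The lower tail condition \eqref{H2} cannot be dropped either.

\begin{proposition}\label{prop:H2}
For every $n$ there is a problem satisfying \eqref{H1} with $p=2$ and $L=\sqrt6$,
for which $\Delta=n/2$, $\rdet=1$ and $\P(\risk\ge n)\ge1/6$.
\end{proposition}

\section{Strong and Weak Features, and Decaying Spectra}\label{sec:examples}

Applying the results only requires computing $\Delta$. Below, the formula
\emph{holds} if $\risk/\rdet\to1$ in probability for all $(\Theta_n,\sigma_n)$.
Positive statements are valid under $\mathrm H(2,L)$, and negative statements
concern Gaussian covariates.

\paragraph{Strong and Weak Features.}
As in \cite[Corollary 2]{RMR}, let $\Sigma$ have two eigenvalues
$\rho_1\ge\rho_2$, each of multiplicity $n$, and let $\lambda=0$. The number of
strong features equals the sample size, which is where that work finds a second
peak of the risk. Here
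\[
\kappa=\sqrt{\rho_1\rho_2},\qquad
\Delta=\frac{2n\sqrt{\rho_1\rho_2}}{(\sqrt{\rho_1}+\sqrt{\rho_2})^2}
\asymp n\sqrt{\rho_2/\rho_1}.
\]
The formula thus describes this peak if and only if $\rho_1/\rho_2=o(n^2)$.

\paragraph{The Interpolation Threshold.}
Let $\Sigma=I$. For $\lambda=0$ and $d>n$ we have $\Delta=n(d-n)/d$, so the formula
holds as soon as $d-n\to\infty$, however slowly. For $d=n$ and $0<\lambda\le1$ we
have $\Delta\asymp n\sqrt\lambda$, so it holds if and only if
$n^2\lambda\to\infty$.

\paragraph{Decaying Spectra.}
Fix a trace class $\Sigma$ of infinite rank. The quantity $\Delta$ increases with
$\lambda$. At $\lambda=0$ it equals $\sum_j\tau_j\kappa/(\tau_j+\kappa)^2$, and
$\kappa\to0$ as $n\to\infty$. Each eigenvalue in $[\kappa/2,2\kappa]$ contributes
at least $2/9$ to this sum. Hence, if $\tau_{j+1}/\tau_j\to1$, the formula holds
along every sequence $\lambda_n\ge0$. At $\lambda=0$, a power law gives
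$\Delta\asymp\df\asymp n$, and $\tau_j=\exp(-j^b)$ with $0<b<1$ gives
$\Delta\asymp n^{1-b}$. If $\sup_j\tau_{j+1}/\tau_j<1$, then $\Delta$ stays bounded
at $\lambda=0$, and no deterministic equivalent of the bias is valid for all
parameters.

\section{Conclusion}\label{sec:conc}

The risk formula for ridge and ridgeless regression has relative error
$O(\Delta^{-1/2})$, and for Gaussian covariates neither the rate nor the condition
$\Delta\to\infty$ can be improved in general. Our bounds hold for each $\lambda$,
rather than simultaneously over $\lambda$, and the converse is proved only for
Gaussian covariates. We have not treated negative penalties or other spectral
filters \cite{Cheng}, nor kernel features for which $L$ grows with the dimension
\cite{MS}. It is natural to ask whether a single parameter governs these settings
too.

\begin{thebibliography}{99}\small
\bibitem{Ada} R.~Adamczak. A note on the Hanson--Wright inequality for random
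vectors with dependencies. \emph{Electron. Commun. Probab.}, 20, 2015.
\bibitem{BLLT} P.~Bartlett, P.~Long, G.~Lugosi and A.~Tsigler. Benign overfitting
in linear regression. \emph{Proc. Natl. Acad. Sci.}, 117, 2020.
\bibitem{BSS} J.~Batson, D.~Spielman and N.~Srivastava. Twice-Ramanujan
sparsifiers. \emph{SIAM J. Comput.}, 41, 2012.
\bibitem{Cheng} C.~Cheng. Dimension-free spectral laws and the risk of spectral
filters. arXiv:2611.21254, 2026.
\bibitem{CM} C.~Cheng and A.~Montanari. Dimension free ridge regression.
\emph{Ann. Statist.}, 52, 2024.
\bibitem{DW} E.~Dobriban and S.~Wager. High-dimensional asymptotics of prediction:
ridge regression and classification. \emph{Ann. Statist.}, 46, 2018.
\bibitem{HX} Q.~Han and X.~Xu. The distribution of ridgeless least squares
interpolators. arXiv:2307.02044, 2023.
\bibitem{HMRT} T.~Hastie, A.~Montanari, S.~Rosset and R.~Tibshirani. Surprises in
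high-dimensional ridgeless least squares interpolation. \emph{Ann. Statist.}, 50,
2022.
\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University
Press, 1997.
\bibitem{MS} T.~Misiakiewicz and B.~Saeed. A non-asymptotic theory of kernel ridge
regression: deterministic equivalents, test error, and GCV estimator.
arXiv:2403.08938, 2024.
\bibitem{RMR} D.~Richards, J.~Mourtada and L.~Rosasco. Asymptotics of ridge(less)
regression under general source condition. \emph{AISTATS}, 2021. arXiv:2006.06386.
\bibitem{vR} D.~von Rosen. Moments for the inverted Wishart distribution.
\emph{Scand. J. Statist.}, 15, 1988.
\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and
sub-Gaussian concentration. \emph{Electron. Commun. Probab.}, 18, 2013.
\bibitem{SV} N.~Srivastava and R.~Vershynin. Covariance estimation for
distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.}, 41, 2013.
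\bibitem{SD} T.~Stark and N.~D\"ornemann. Quantitative resolvent calculus for
sample covariance matrices. arXiv:2610.33087, 2026.
\bibitem{TB} A.~Tsigler and P.~Bartlett. Benign overfitting in ridge regression.
\emph{J. Mach. Learn. Res.}, 24, 2023.
\bibitem{WX} D.~Wu and J.~Xu. On the optimal weighted $\ell_2$ regularization in
overparameterized linear regression. \emph{NeurIPS}, 2020.
\end{thebibliography}

\appendix

\section{Proofs for Ridge Regression}

Constants $C,c>0$ depend only on $(p,L)$ and may change from line to line. We use
Burkholder's inequality in the following form: for martingale differences $d_k$
and $p\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\max_j\Big|\sum_{k\le j}d_k\Big|\,\Big\|_p\le C_p\Big(\sum_k\|d_k\|_p^2\Big)^{1/2}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:indep}}

Split $z^\top Bz-\tr B$ into $\sum_jB_{jj}((z^{(j)})^2-1)$ and
$2\sum_jz^{(j)}\sum_{i<j}B_{ij}z^{(i)}$. By \eqref{eq:burk}, the first sum has
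$L^p$ norm at most $C\|B\|_F$. Applying \eqref{eq:burk} twice, the second has
$L^{2p}$ norm at most $C\|B\|_F$. This gives \eqref{H1}.

Now let $B\succeq0$ and $r=\tr B/\|B\|\ge1$, so that $\|B\|_F^2\le(\tr B)^2/r$. The
second sum exceeds $\frac14\tr B$ in absolute value with probability at most
$Cr^{-p}$. For $x\ge0$ we have $\E e^{-x(z^{(j)})^2}\le e^{-x+L_0^4x^2/2}$. By
Chernoff's bound, the first sum is below $-\frac14\tr B$ with probability at most
$e^{-cr}$. Since $p\ge1+p/2$, \eqref{H2} follows. \qed

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Reduction to $\lambda>0$ and $d<\infty$.}
With $F=\Sigma^{1/2}X^\top(XX^\top+n\lambda)^{-1}$ and
$\bar\beta=\Sigma^{1/2}\beta^\star$, we have
$\risk=\E_{\beta^\star}\|\bar\beta-FZ\bar\beta\|^2+\sigma^2\|F\|_F^2$. As
$\lambda\downarrow0$, $F$ converges to $\Sigma^{1/2}X^+$. For $\lambda>0$ and
$d=\infty$, truncate to finitely many coordinates. Then $F$ converges almost surely
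in Frobenius norm, while $\bar\beta$ and $Z\bar\beta$ converge in $L^2$. In both
limits $\risk$ converges in probability, and $\kappa,\df,\Delta,\rdet,\nu$
converge. The upper bounds concern open sets and the lower bound concerns a closed
set, so they pass to the limit by the portmanteau theorem. From now on, $\lambda>0$
and $d<\infty$.

\paragraph{Updating the Prediction.}
For $0\le k\le n$, let $\cF_k=\sigma(z_1,\dots,z_k)$, $N_k=n-k$, and
\[
A_k=n\lambda\Sigma^{-1}+\sum_{i\le k}z_iz_i^\top,\qquad
T_k=(n\lambda)^2\Sigma^{-1/2}\Theta\Sigma^{-1/2}+\sigma^2\sum_{i\le k}z_iz_i^\top .
\]
Since $\Sigma^{1/2}(\wh\beta_\lambda-\beta^\star)
=A_n^{-1}(\sigma Z^\top\varepsilon-n\lambda\Sigma^{-1/2}\beta^\star)$, we have
$\risk=\tr(A_n^{-1}T_nA_n^{-1})$.

Consider any triple $(A,T,N)$ with $A\succ0$, $T\succeq0$ and $N\ge0$. The function
\[
h_A(s)=s\big(1+\tr(A+s)^{-1}\big),\qquad s\ge0,
\]
is concave and increases from $0$ to $\infty$. Let $s$ solve $h_A(s)=N$, and define
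\begin{gather*}
R=(A+s)^{-1},\qquad a=1+\tr R,\qquad q=\frac{\tr R^2}{a^2},\qquad w=1-Nq,\\
S=RTR,\qquad U=\tr S+\sigma^2Nq,\qquad Q=\frac qw,\qquad V=\frac Uw,\qquad
f=\frac{\|S\|_F^2}{U^2}.
\end{gather*}
From $sa=N$ and $RAR=R-sR^2$ we get
\begin{equation}\label{eq:ids}
W:=h_A'(s)=1+\tr(RAR)=aw,\qquad \frac1w=1+NQ,\qquad \frac1q=N+\frac1Q,\qquad
\frac{\|R\|}{a}\le\frac1N .
\end{equation}
In particular $0<w\le1$. An index $k$ refers to the triple $(A_k,T_k,N_k)$.

At $k=0$ we have $s_0=n\lambda/\kappa$ and $R_0=\Sigma(\Sigma+\kappa)^{-1}/s_0$, so
$S_0$ is the matrix of Section~\ref{sec:main}, $q_0=\df/n^2$ and $w_0=\Delta/n$. At
$k=n$ we have $s_n=0$ and $w_n=1$. Therefore
\begin{equation}\label{eq:ends}
V_0=\rdet,\qquad V_n=\risk,\qquad Q_0=\frac{\df}{n\Delta}\le\frac1\Delta,\qquad
\nu^2=\frac{n}{\Delta\,\df}+f_0 .
\end{equation}

The following lemma is the key step. It shows that $\log a_k$, $\log Q_k$ and
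$\log V_k$ are nearly martingales. Its proof is in Appendix~\ref{app:step}.

\begin{lemma}\label{lem:step}
There is an absolute constant $c_0>0$ with the following property. Let $(A,T,N)$
be deterministic with $N\ge1$ and $U>0$, and let primes refer to
$(A+zz^\top,T+\sigma^2zz^\top,N-1)$. Suppose that $0<\gamma\le c_0/2$,
$\|R\|\le\gamma a$ and $\sigma^2q\le\gamma U$, and put
\[
\alpha^2=\min\{1,\ \gamma^2/q+\gamma/w+f\}.
\]
Under $\mathrm H(p,L)$ there are an event $\cG$ with
$\P(\cG^c)\le C\gamma^{1+p/2}$ and a variable $e\ge0$ with
$\|e\|_p\le C\gamma^2\sigma^2/U$, such that each
\[
D\in\{\log(a'/a),\ \log(Q'/Q),\ \log(V'/V),\ f'-f-e\}
\]
satisfies
\[
\|D\one_{\cG}\|_p\le C\gamma\alpha,\qquad |\E[D\one_{\cG}]|\le C\gamma^{3/2}\alpha .
\]
Under \eqref{HW}, also $\P(\cG^c)\le Ce^{-c/\gamma}$ and
$\E\exp(c|D|\one_{\cG}/\gamma)\le2$.
\end{lemma}

By \eqref{eq:ids}, the condition $\|R\|\le\gamma a$ always holds with $\gamma=1/N$.
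For the last samples we need more, and we use a barrier argument \cite{BSS,SV}.

\begin{lemma}\label{lem:barrier}
Assume \eqref{H1}. There is $c_1=c_1(L)\in(0,1)$ such that, if $A\succ0$ and
$1+\tr A^{-1}\le\phi$, then
$\lambda_{\min}(A+\sum_{i\le m}z_iz_i^\top)\ge c_1m/\phi$ with probability at least
$1-e^{-c_1m}$.
\end{lemma}

\begin{proof}
Let $\pi_0=1/(4+4L^2)$, $\delta=\pi_0/(8\phi)$ and $B=(A-\delta)^{-1}$. Since
$\lambda_{\min}(A)\ge1/\phi$, we have $0\prec B\preceq2A^{-1}$. The
Sherman--Morrison formula gives
\[
\tr(A-\delta+zz^\top)^{-1}\le\tr A^{-1}+\delta\tr B^2-\frac{z^\top B^2z}{1+z^\top Bz}.
\]
By \eqref{H1} and the Paley--Zygmund inequality, $z^\top B^2z\ge\frac12\tr B^2$ with
probability at least $\pi_0$. By Markov's inequality, $1+z^\top Bz>4\phi/\pi_0$ with
probability at most $\pi_0/2$. So, with probability at least $\pi_0/2$, the matrix
$A-\delta+zz^\top$ again satisfies the hypothesis. Call this a success and replace
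$A$ by that matrix. Otherwise replace $A$ by $A+zz^\top$, which also satisfies the
hypothesis. After $m$ steps, the number of successes dominates a
$\mathrm{Bin}(m,\pi_0/2)$ variable, so it is at least $\pi_0m/4$ with probability at
least $1-e^{-\pi_0m/16}$. The final matrix is positive definite, and the claim
follows with $c_1=\pi_0^2/32$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Set
\[
\theta=\frac{c_1}{256},\qquad m=\lceil\theta\Delta\rceil,\qquad
\Gamma=\frac{32}{c_1\theta},\qquad \gamma_k=\frac{\Gamma}{N_k+\Delta}.
\]
All the claims are trivial for bounded $\Delta$, after enlarging $C$. We may thus
assume that $\gamma_k\le c_0/2$ and $\theta\Delta\le m\le2\theta\Delta$. Then
$2m\le n$. Note that $\sum_{k<n}\gamma_k^j\le C_j\Delta^{1-j}$ for $j>1$.

\paragraph{Step 1: Stopping.}
Consider two conditions at time $k$:
\begin{enumerate}[label=(\roman*)]
\item the ratios $a_k/a_0$, $Q_k/Q_0$ and $V_k/V_0$ lie in $[1/2,2]$;
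\item $\|R_k\|\le\gamma_ka_k$.
\end{enumerate}
Since $V_0\ge\sigma^2nQ_0$, condition (i) gives
\begin{equation}\label{eq:qU}
\sigma^2q_k/U_k=\sigma^2Q_k/V_k\le4/n\le\gamma_k .
\end{equation}
So, if (i) and (ii) hold at a time $k<n$, Lemma~\ref{lem:step} applies conditionally
on $\cF_k$. It provides $\cG_k$, $e_k$, $\alpha_k$ and four increments $D_k$. Let
$\cA_k\in\cF_k$ be the event that (i) and (ii) hold at all times $j\le k$ and that
$\cG_j$ occurs for all $j<k$. For each of the four increments, put
\[
D^*=\max_{j\le n}\Big|\sum_{k<j}D_k\one_{\cA_k\cap\cG_k}\Big| .
\]
Subtract the conditional mean from each term, and use \eqref{eq:burk} and
Lemma~\ref{lem:step}. With $\bar\alpha=\max_{k<n}\|\alpha_k\one_{\cA_k}\|_p\le1$,
this gives
\begin{equation}\label{eq:Dstar}
\|D^*\|_p\le C\bar\alpha\Big[\Big(\sum_k\gamma_k^2\Big)^{1/2}+\sum_k\gamma_k^{3/2}\Big]
\le\frac{C\bar\alpha}{\sqrt\Delta}.
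\end{equation}

\paragraph{Step 2: The operator norm.}
If $N_k\ge m$, then (ii) follows from \eqref{eq:ids}, because
$\Gamma\ge1+1/\theta$. For later times, condition on $\cF_{n-2m}$, assume
$\cA_{n-2m}$, and drop the index $n-2m$. Here $N=2m$ and $q\le Q\le2/\Delta$, so
$w\ge1-8\theta$. Let $x=8\theta s$. By concavity and $sW=Nw$,
\[
h_A(x)\le N-(s-x)W\le N\big(1-(1-8\theta)^2\big)\le16\theta N .
\]
Hence $1+\tr(A+x)^{-1}=h_A(x)/x\le2a\le4a_0$. Also
$x=16\theta m/a\le c_1m/(8a_0)$. Apply Lemma~\ref{lem:barrier} to $A+x$ and the next
$m$ samples. With conditional probability at least $1-e^{-c_1m}$,
\[
\lambda_{\min}(A_{n-m})\ge\frac{c_1m}{4a_0}-x\ge\frac{c_1m}{8a_0}.
\]
On this event, at any time $k>n-m$ at which (i) holds,
\[
\frac{\|R_k\|}{a_k}\le\frac{16}{c_1m}\le\frac{\Gamma}{2\Delta}\le\gamma_k .
\]

\paragraph{Step 3: Proof of \eqref{eq:basic}.}
Let $\cA=\cA_{n-1}\cap\cG_{n-1}$. If $\cA$ fails, consider the first condition to be
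violated, checking (i) before (ii). There are three cases.
\begin{itemize}
\item An event $\cA_k\setminus\cG_k$ occurs. This has probability at most
$C\sum_k\gamma_k^{1+p/2}\le C\Delta^{-p/2}$.
\item Condition (i) fails. Then $D^*>\log2$ for one of the three logarithms, which
has probability at most $C\Delta^{-p/2}$ by \eqref{eq:Dstar}.
\item Condition (ii) fails while (i) holds. By Step 2, this has probability at most
$e^{-c_1m}$.
\end{itemize}
Thus $\P(\cA^c)\le C\Delta^{-p/2}$. On $\cA$, \eqref{eq:ends} gives
$|\log(\risk/\rdet)|\le D^*$ for the increments of $\log V_k$. Since
$e^{t/2}-1\le t$,
\begin{equation}\label{eq:final}
\P(|\risk/\rdet-1|>t)\le\P(D^*>t/2)+\P(\cA^c)
\le C\Big(\frac{\bar\alpha^2}{t^2\Delta}\Big)^{p/2}+\frac{C}{\Delta^{p/2}} .
\end{equation}
As $\bar\alpha\le1$, this proves \eqref{eq:basic}.

\paragraph{Step 4: Proof of \eqref{eq:refined}.}
By \eqref{eq:final}, it suffices to show that $\bar\alpha\le C\nu$. On $\cA_k$,
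\eqref{eq:ids} and \eqref{eq:ends} give $1/w_k\le1+2N_k/\Delta$ and
$1/q_k\le N_k+2n\Delta/\df$. Together with \eqref{eq:qU}, these imply
\[
\frac{\gamma_k}{w_k}\le\frac C\Delta,\qquad
\frac{\gamma_k^2}{q_k}\le\frac{Cn}{\Delta\,\df},\qquad
\frac{\sigma^2}{U_k}\le\frac{4}{nq_k}\le\frac{8n}{\df}.
\]
Let $\bar f=\max_{k<n}\|f_k\one_{\cA_k}\|_p\le1$. The first two bounds give
$\bar\alpha\le C\nu+\bar f^{1/2}$. On $\cA_k$ we have
$f_k\le f_0+D^*+\sum_{j<k}e_j\one_{\cA_j}$, where $D^*$ corresponds to the fourth
increment. The third bound and \eqref{eq:Dstar} then give
\[
\bar f\le f_0+\frac{C\bar\alpha}{\sqrt\Delta}+\frac{Cn}{\Delta\,\df}
\le C\nu^2+C\nu\bar f^{1/2}.
\]
Hence $\bar f\le C\nu^2$, and $\bar\alpha\le C\nu$.

\paragraph{Step 5: Sub-Gaussian deviations.}
Assume \eqref{HW}, and let $d_k$ be $D_k\one_{\cA_k\cap\cG_k}$ minus its conditional
mean. The exponential moment in Lemma~\ref{lem:step} gives
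$\E[e^{xd_k}\mid\cF_k]\le e^{Cx^2\gamma_k^2}$ for $|x|\le c\Delta$. Doob's inequality
with $x=\pm ct\Delta$ shows that $\max_j|\sum_{k<j}d_k|>t/2$ has probability at most
$2e^{-ct^2\Delta}$ for $t\le1$. The conditional means contribute at most
$C/\sqrt\Delta$. This is below $t/2$ unless $t^2\Delta$ is bounded, so
$\P(D^*>t)\le Ce^{-ct^2\Delta}$ in all cases. Finally,
$\sum_ke^{-c/\gamma_k}\le Ce^{-c\Delta}$. Step 3 now gives
$\P(\cA^c)\le Ce^{-c\Delta}$, and the first inequality in \eqref{eq:final} concludes
the proof. \qed

\subsection{Proof of Corollary~\ref{cor:test}}

As in Section~\ref{sec:prelim}, we may assume that $\lambda>0$. Append to $x$ the
covariate $\sqrt\tau\,\varepsilon$, with coefficient $\sigma/\sqrt\tau$. The enlarged
problem has the same responses and no noise, and its whitened covariate is
$(z,\varepsilon)$. Let $\tau\downarrow0$. The Gram matrix tends to $XX^\top$, so the
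excess risk of the enlarged problem tends to
$\|\Sigma^{1/2}(\wh\beta_\lambda-\beta^\star)\|^2+\sigma^2$. Its parameters $\kappa$
and $\Delta$ tend to the original ones, and its deterministic equivalent tends to
$n(\tr S_0+\sigma^2)/\Delta=\rdet+\sigma^2$. Apply Theorem~\ref{thm:main} and pass to
the limit. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Constants in this proof are absolute. Rescale $\Sigma$ and $\lambda$ so that
$\kappa=1$, and put $\mu=n\lambda$. The concave increasing function
$\phi(x)=\mu x+\sum_j\tau_jx/(1+\tau_jx)$ satisfies
\[
\phi(1)=n,\qquad \phi'(1)=\mu+\sum_j\frac{\tau_j}{(1+\tau_j)^2}=\Delta .
\]
Let $m$ be the number of eigenvalues $\tau_j>1$. Comparing terms, we get
\begin{equation}\label{eq:count}
\sum_{j\le m}\frac1{\tau_j}\le4\Delta,\qquad \mu+\sum_{j>m}\tau_j\le4\Delta,\qquad
|n-m|\le2\Delta .
\end{equation}
For the last bound, write
$n-m=\mu+\sum_{j>m}\frac{\tau_j}{1+\tau_j}-\sum_{j\le m}\frac1{1+\tau_j}$. The vectors
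$g_j=Zv_j$ are independent standard Gaussian vectors in $\R^n$. Let
$K=\mu+\sum_j\tau_jg_jg_j^\top$ and $K_j=K-\tau_jg_jg_j^\top$, and let
$\omega_1\ge\dots\ge\omega_n$ be the eigenvalues of $K_1^{-1}$. We show that
$O(1+\Delta)$ of them carry most of the trace, and then use the randomness of $g_1$.

\paragraph{Step 1: The small eigenvalues of $K_1^{-1}$.}
For every integer $\ell\ge2\Delta+4$,
\begin{equation}\label{eq:tail}
\Big\|\sum_{i>\ell}\omega_i\Big\|_2\le\frac{4\Delta}{\ell-3}.
\end{equation}
This is trivial if $\ell\ge n$. Otherwise let $\mathcal I=\{2,\dots,n-\ell+1\}$, which
is contained in $\{1,\dots,m\}$, and let $Z_{\mathcal I}$ have columns $g_j$,
$j\in\mathcal I$. The matrix $K_1$ dominates $\sum_{j\in\mathcal I}\tau_jg_jg_j^\top$,
which has rank $n-\ell$. Therefore
$\sum_{i>\ell}\omega_i\le\sum_{j\in\mathcal I}\tau_j^{-1}
[(Z_{\mathcal I}^\top Z_{\mathcal I})^{-1}]_{jj}$. Each diagonal entry has law
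$1/\chi^2_{\ell+1}$, whose $L^2$ norm is at most $1/(\ell-3)$. Now use
\eqref{eq:count}.

\paragraph{Step 2: The trace of $K_1^{-1}$.}
We claim that $\P(\tr K_1^{-1}\ge1/4)\ge c_2$ for some $c_2>0$. If $\Delta<1/2$, then
$m=n$. Choose a unit vector $v$ orthogonal to $g_2,\dots,g_n$, as a function of these
vectors. Then $\tr K_1^{-1}\ge1/(v^\top K_1v)$, and $\E v^\top K_1v\le2$ by
\eqref{eq:count}. The claim follows from Markov's inequality.

If $\Delta\ge1/2$, let $\zeta=\tr(K_1+\Delta)^{-1}\le\tr K_1^{-1}$. Exchanging $g_1$
and $g_j$ shows that $\E\tr(K_j+\Delta)^{-1}\le\E\zeta$, since $\tau_1\ge\tau_j$. With
$\psi(x)=x/(1+x)$, the Sherman--Morrison formula gives
\[
n=(\mu+\Delta)\tr(K+\Delta)^{-1}+\sum_j\psi\big(\tau_jg_j^\top(K_j+\Delta)^{-1}g_j\big).
\]
By Jensen's inequality and the concavity of $\phi$,
\[
n\le\phi(\E\zeta)+\Delta\E\zeta\le n+\Delta(2\E\zeta-1).
\]
So $\E\zeta\ge1/2$. Moreover $\zeta\le\ell/\Delta+\sum_{i>\ell}\omega_i$, and
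\eqref{eq:tail} with $\ell=\lceil2\Delta+4\rceil\le12\Delta$ gives $\|\zeta\|_2\le14$.
The Paley--Zygmund inequality proves the claim.

\paragraph{Step 3: Anti-concentration.}
By \eqref{eq:tail}, we can choose $\ell\le C(1+\Delta)$ such that, with probability at
least $c_2/2$, both $\tr K_1^{-1}\ge1/4$ and $\sum_{i>\ell}\omega_i\le1/32$. Condition
on $(g_j)_{j\ge2}$ in this event. Let $\Omega=K_1^{-1}/(\tau_1^{-1}+\tr K_1^{-1})$, and
let $P$ project onto its top $\min(\ell,n)$ eigenvectors. Since $\tau_1>32$, we have
$\tr(\Omega P)\ge3/4$ and $\tr\Omega\le1$. As $P$ selects the largest eigenvalues,
also $\tr(\Omega^2P)\ge\frac12\tr\Omega^2$.

Write $g=g_1$ and $\chi(B)=g^\top Bg-\tr B$. From
$\wh\beta_\lambda=\sqrt{\tau_1}X^\top K^{-1}g$ and the Sherman--Morrison formula,
\[
\frac{\risk}{b}
=\frac{\tau_1}{b}\,\frac{1+\sum_{j\ge2}\tau_j^2(g_j^\top K_1^{-1}g)^2}{(1+\tau_1g^\top K_1^{-1}g)^2}
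=\frac{b_0+g^\top Bg}{(1+\chi(\Omega))^2},
\]
where $b_0\ge0$ and $B\succeq0$ do not depend on $g$. Consider the quartic polynomial
$\mathcal P=(1+\chi(\Omega))^2-b_0-g^\top Bg$. The Gaussian identities
$\E\chi(B)\chi(P)=2\tr(BP)$ and $\E\chi(\Omega)^2\chi(P)=8\tr(\Omega^2P)$ give
\[
\E[\mathcal P\,(\chi(P)-2)]
=4\tr(\Omega P)-2+8\tr(\Omega^2P)-4\tr\Omega^2+2b_0+2\tr(B(I-P))\ge1 .
\]
By Cauchy--Schwarz, $\|\mathcal P\|_2\ge(2\ell+4)^{-1/2}$. Gaussian polynomials of
degree four satisfy $\|\mathcal P\|_4\le9\|\mathcal P\|_2$ \cite[Chapter 5]{Janson}.
By Paley--Zygmund, $|\mathcal P|\ge\|\mathcal P\|_2/2$ with probability at least some
$c_3>0$. The variable $1+\chi(\Omega)$ is positive with mean one, so it exceeds $2/c_3$
with probability at most $c_3/2$. Hence, with conditional probability at least $c_3/2$,
\[
\Big|\frac{\risk}{b}-1\Big|=\frac{|\mathcal P|}{(1+\chi(\Omega))^2}
\ge\frac{c_3^2}{8\sqrt{2\ell+4}}\ge\frac{c}{\sqrt{1+\Delta}} .
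\]
This proves the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:H2}}

Take $d=2n$, $\Sigma=I$, $\lambda=0$, $\Theta=0$ and $\sigma=1$. Then $\kappa=1$,
$\Delta=n/2$ and $\rdet=1$. Let $z=\xi g$, with $g$ standard Gaussian and $\xi$
independent of $g$. The scalar $\xi$ equals $1/d$ with probability $1/d$, and otherwise
equals the positive constant for which $\E\xi^2=1$. Then $\E\xi^4\le2$ and
$\mathrm{Var}(\xi^2)\le2/d$, so
\[
\mathrm{Var}(z^\top Bz)=2\E\xi^4\,\|B\|_F^2+\mathrm{Var}(\xi^2)(\tr B)^2\le6\|B\|_F^2 .
\]
With probability at least $1-e^{-1/2}>1/3$, some row has $\xi_i=1/d$. The first such
row satisfies $\|x_i\|^2\le1/n$ with conditional probability at least $1/2$. In that
case $\risk=\tr(XX^\top)^{-1}\ge\|x_i\|^{-2}\ge n$. \qed

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

Write $\chi(B)=z^\top Bz-\tr B$, which depends only on the symmetric part of $B$. Let
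$H=RAR=R-sR^2$ and $\wh R=R/(\gamma a)$, so that $0\preceq H\preceq R$ and
$\|\wh R\|\le1$. Note that $q\le\gamma$, and hence $\gamma\le\alpha^2$. Throughout,
$(B,\rho)$ denotes one of the four pairs
\[
(R^2,a^2q),\qquad(H,W),\qquad(S,U),\qquad(S^2,U^2).
\]
Each pair satisfies $B\succeq0$ and $\tr B\le\rho$. The ratios $\|B\|_F/\rho$ are at
most $1$. They are also at most $\gamma/\sqrt q$, $\sqrt{\gamma/w}$, $\sqrt f$ and $f$,
respectively. Thus $\|B\|_F\le\alpha\rho$.

\subsection{The Good Event and the Error Terms}

Call \emph{basic} the centred variables $\xi_1=\chi(R)/a$ and
$\chi(\wh R^iB\wh R^j)/\rho$, for $0\le i,j\le2$ and the four pairs. They include
$\xi_2=\chi(R^2)/(a^2q)$ and $\xi_3=\chi(H)/W$. Let $\Lambda$ be the sum of their
absolute values, and set
\[
M=1+\Lambda,\qquad \eta=1+\xi_1=\frac{1+z^\top Rz}{a},\qquad
\Xi=\min\Big\{1,\ |\xi_1|+\frac q\gamma|\xi_2|\Big\}.
\]
By \eqref{H1}, $\|\Lambda\|_p\le C\alpha$ and $\|\Xi\|_2\le C\sqrt q\le C\sqrt\gamma$.
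By the definition of $M$,
\begin{equation}\label{eq:forms}
|z^\top R^iBR^jz|\le(\gamma a)^{i+j}\rho M,\qquad 0\le i,j\le2 .
\end{equation}

Let $\cG=\{\eta\ge1/2,\ \gamma M\le c_0\}$. The event $\eta<1/2$ is empty unless
$\tr R>1$. In that case $\|R\|/\tr R\le2\gamma$, and the event implies
$z^\top Rz\le\frac12\tr R$. So \eqref{H2} and Markov's inequality give
\[
\P(\cG^c)\le C\gamma^{1+p/2}+\P\big(\Lambda>c_0/(2\gamma)\big)\le C\gamma^{1+p/2}.
\]
Under \eqref{HW} we have $\E e^{c\Lambda}\le2$ and $\P(|\xi_1|>1/2)\le2e^{-c/\gamma}$,
so that $\P(\cG^c)\le Ce^{-c/\gamma}$.

From now on we work on $\cG$. Constants in $O(\cdot)$ are absolute and do not depend on
$c_0\le1$, which is taken small enough. Write $D\equiv D'$ if
\[
D-D'=\gamma\ell+O(\gamma\,\Xi\Lambda+\gamma^2M^2),
\]
where $\ell$ is a linear combination of basic variables with deterministic $O(1)$
coefficients. This relation is preserved by addition and by multiplication by
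deterministic $O(1)$ constants.

Suppose that $D\equiv0$. Since $\Xi\le1$ and $\gamma M\le1$, we have
$D=O(\gamma(\Lambda+\gamma))$. This gives $\|D\one_\cG\|_p\le C\gamma\alpha$, and the
exponential moment under \eqref{HW}. Since $\E\ell=0$, Cauchy--Schwarz also gives
\[
|\E[D\one_\cG]|\le C\big(\gamma\|\Lambda\|_2\,\P(\cG^c)^{1/2}
+\gamma\|\Xi\|_2\|\Lambda\|_2+\gamma^2\|M\|_2^2\big)\le C\gamma^{3/2}\alpha .
\]
It therefore suffices to show that $D\equiv0$ for the four increments.

We use two rules. First, for $j\in\{1,2\}$ and $\eta\ge1/2$, we have
$\eta^{-j}=1+O(\Xi)$ and $\eta^{-j}=1-j\xi_1+O(\Xi|\xi_1|)$. So, for a basic variable
$\xi$ and a deterministic $b=O(1)$,
\begin{equation}\label{eq:rule}
\gamma(b+\xi)\eta^{-j}\equiv\gamma b .
\end{equation}
Second, for a deterministic $b=O(1)$, the relations $x\equiv1+bq$ and $\log x\equiv bq$
are equivalent. Indeed, either one gives $x=1+O(\gamma M)$, and then
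$\log x=x-1+O(\gamma^2M^2)$.

\subsection{Adding the Sample}

Let $A'=A+zz^\top$, $u=Rz/(a\eta)$ and $\Pi=I-zu^\top$. By the Sherman--Morrison formula,
\[
\wt R:=(A'+s)^{-1}=R-a\eta\,uu^\top=R\Pi=\Pi^\top R,\qquad \wt Rz=u,\qquad
0\preceq\wt R\preceq R .
\]
We have $a\eta\|u\|^2=z^\top R^2z/(1+z^\top Rz)\le\gamma a$, so $\|u\|^2\le2\gamma$. We
also have $\|u\|^2=q(1+\xi_2)/\eta^2$. These two facts and \eqref{eq:rule} give
\begin{equation}\label{eq:u}
\|u\|^2=q+O(\gamma\Xi),\qquad \|u\|^2\le4qM,\qquad
\frac\gamma q\|u\|^2\equiv\gamma,\qquad \eta\|u\|^2\equiv q .
\end{equation}
By \eqref{eq:forms},
\[
z^\top Bu=O(\gamma\rho M),\qquad z^\top BRu=O(\gamma^2a\rho M),\qquad
a\eta\,u^\top Bu=O(\gamma^2a\rho M).
\]
Using $z^\top B\wt Ru=z^\top BRu-a\eta\|u\|^2z^\top Bu$ and
$u^\top\wt Ru\le2\gamma^2a$, we obtain
\begin{align}
\tr(B\Pi\Pi^\top)&=\tr B-2z^\top Bu+\|u\|^2z^\top Bz=\tr B+O(\gamma\rho M),\label{eq:P0}\\
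\tr(B\Pi\wt R\Pi^\top)&=\tr(BR)-a\eta\,u^\top Bu-2z^\top B\wt Ru+(u^\top\wt Ru)\,z^\top Bz
\notag\\
&=\tr(BR)+O(\gamma^2a\rho M).\label{eq:P1}
\end{align}

\subsection{Solving the New Fixed-Point Equation}

Since $sR^2=R-H$,
\[
h_{A'}(s)=N-\frac{s\,z^\top R^2z}{1+z^\top Rz}
=N-1+\frac{1+z^\top Hz}{1+z^\top Rz}=N-1+\frac{W(1+\xi_3)}{a\eta}.
\]
As $h_{A'}(s')=N-1$, the number $\delta=s-s'$ is positive. The new resolvent is
$R'=J\wt R=\wt RJ$, where $J=(I-\delta\wt R)^{-1}\succeq I$. By \eqref{eq:P0} and
$W\ge1$,
\[
\wt W:=h_{A'}'(s)=1+\tr(H\Pi\Pi^\top)+\|u\|^2=W(1+O(\gamma M)).
\]
Moreover $h_{A'}'(s')\le\|J\|^2\wt W$. The concavity of $h_{A'}$ thus gives
\[
\delta\wt W\le\frac{W(1+\xi_3)}{a\eta}\le\delta\|J\|^2\wt W .
\]
The first inequality shows that $a\delta\le4M$. Hence
$\delta\|\wt R\|\le4\gamma M\le1/2$ and $\|J-I\|=O(\gamma M)$. The two inequalities
together give $a\delta=(1+\xi_3)/\eta+O(\gamma M^2)$, and by \eqref{eq:rule},
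\begin{equation}\label{eq:delta}
\gamma a\delta\equiv\gamma .
\end{equation}

Let $K=\Pi J^2\Pi^\top$. Expand $J^2=I+2\delta\wt R+O(\gamma^2M^2)$ in operator norm. By
\eqref{eq:P0} and \eqref{eq:P1},
\[
\frac{\tr(BK)}{\rho}=\frac{\tr B}{\rho}-\frac{2z^\top BRz}{a\eta\rho}
+\frac{2\delta\tr(BR)}{\rho}+\|u\|^2\,\frac{z^\top Bz}{\rho}+O(\gamma^2M^2).
\]
Put $b=\tr(B\wh R)/\rho\in[0,1]$. The second term is $\equiv-2\gamma b$ by
\eqref{eq:rule}, and the third is $\equiv2\gamma b$ by \eqref{eq:delta}, so they cancel.
By \eqref{eq:u}, the fourth equals
\[
\|u\|^2\frac{\tr B}{\rho}+q\frac{\chi(B)}{\rho}+O(\gamma\,\Xi\Lambda)
\equiv q\,\frac{\tr B}{\rho}.
\]
We conclude that, for each of the four pairs,
\begin{equation}\label{eq:growth}
\frac{\tr(BK)}{\rho}\equiv(1+q)\frac{\tr B}{\rho}.
\end{equation}
Also $\|Ju\|^2=\|u\|^2(1+O(\gamma M))$, so \eqref{eq:u} gives
\begin{equation}\label{eq:Ju}
\frac\gamma q\|Ju\|^2\equiv\gamma,\qquad\text{and in particular}\qquad\|Ju\|^2\equiv q .
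\end{equation}

\subsection{The Three Logarithms}

We have $R'=\wt R+\delta\wt R^2J$, and $\tr(\wt R^2J)=a^2q(1+O(\gamma M))$ by
\eqref{eq:P0}. By \eqref{eq:u} and \eqref{eq:delta},
\[
a'/a=1-\eta\|u\|^2+qa\delta+O(\gamma^2M^2)\equiv1 .
\]
From $R'=J\Pi^\top R$ and $R'z=Ju$ we obtain the exact identities
\[
\tr R'^2=\tr(R^2K),\qquad W'=1+\tr(HK)+\|Ju\|^2,\qquad
S'=J(\Pi^\top S\Pi+\sigma^2uu^\top)J .
\]
By \eqref{eq:growth}, $\tr R'^2/\tr R^2\equiv1+q$. By \eqref{eq:growth} and
\eqref{eq:Ju},
\[
\frac{W'}{W}\equiv\frac{1+(1+q)(W-1)+q}{W}=1+q .
\]
Since $q=\tr R^2/a^2$ and $w=W/a$, it follows that
$\log(q'/q)\equiv\log(w'/w)\equiv q$.

Next, $U'=\tr(SK)+\sigma^2\|Ju\|^2+\sigma^2(N-1)q'$. The coefficients
$\sigma^2q/(\gamma U)$ and $\sigma^2(N-1)q/U$ are at most one. Therefore
\[
\frac{U'}{U}\equiv\frac{(1+q)\tr S+\sigma^2q+\sigma^2(N-1)q(1+q)}{U}
=1+q-\frac{\sigma^2q^2}{U}\equiv1+q .
\]
The growth rates of $q$, $w$ and $U$ are all equal to $q$. Hence
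$\log(a'/a)\equiv\log(Q'/Q)\equiv\log(V'/V)\equiv0$.

\subsection{The Frobenius Norm}

The identity for $S'$ gives
\[
\|S'\|_F^2=\tr S^2+2\tr(S^2(K-I))+\|S^{1/2}(K-I)S^{1/2}\|_F^2
+\sigma^4\|Ju\|^4+2\sigma^2\|S^{1/2}\Pi J^2u\|^2 .
\]
By \eqref{eq:growth}, $\tr(S^2(K-I))/U^2\equiv qf$. For the other terms, we use the
following consequences of \eqref{eq:forms} and \eqref{eq:P0}:
\[
\|S^{1/2}z\|\le\sqrt{UM},\qquad \|S^{1/2}u\|\le2\gamma\sqrt{UM},\qquad
\|S^{1/2}\Pi\|_F^2=O(U).
\]
Write $K-I=(\Pi\Pi^\top-I)+\Pi(J^2-I)\Pi^\top$ and
$\Pi J^2u=u-\|u\|^2z+\Pi(J^2-I)u$. Since $\|J^2-I\|=O(\gamma M)$ and
$\|u\|^2\le2\gamma$, we get
\[
\|S^{1/2}(K-I)S^{1/2}\|_F=O(\gamma UM),\qquad
\|S^{1/2}\Pi J^2u\|=O(\gamma\sqrt{UM}).
\]
By \eqref{eq:u}, also $\sigma^2\|Ju\|^2=O(\sigma^2qM)=O(\gamma UM)$. Set
\[
e=\frac{2\sigma^2\|S^{1/2}\Pi J^2u\|^2}{U'^2}\quad\text{on }\cG,\qquad
e=0\quad\text{elsewhere}.
\]
Then $e=O(\gamma^2M\sigma^2/U)$, which gives the stated bound on $\|e\|_p$. Finally,
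$f-0\le1$ and $f'-e=(f+D_1)(1+D_2)$, where $D_1\equiv2qf$ and
$D_2=(U/U')^2-1\equiv-2q$. Both $D_1$ and $D_2$ are $O(\gamma M)$, so
\[
f'-f-e=D_1+fD_2+O(\gamma^2M^2)\equiv0 .
\]
This completes the proof. \qed

\end{document}
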